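\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\begin{document}

\title{A short proof of the decomposition of ancestral information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a system is described by a directed acyclic graph (DAG), then its observed parts can be highly redundant only when many of them have an ancestor in common. Steudel and Ay made this precise by an inequality that holds for every measure of mutual information obeying four axioms. Their proof rests on the soundness of $d$-separation and on an induction that modifies the graph, the observations and the information measure. We prove the same theorem directly from the axioms. One topological order divides the total information among the nodes, no ancestral set carries more than the shares of its members, and the theorem follows by exchanging two sums. The same shares give the lower bound on the information held by common ancestors.
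\end{abstract}

\section{Introduction}

A causal hypothesis in the form of a directed acyclic graph (DAG) is tied to data by the \emph{local Markov condition}: once the parents of a node are known, its other non-descendants say nothing more about it\,\cite{pearl}. Usually only some of the nodes are observed, and one asks what they reveal about the whole graph. For two observations, Reichenbach's principle\,\cite{reichenbach} answers that dependence requires a common ancestor. Steudel and Ay\,\cite{SA} found a quantitative answer for any number of observations $O_1,\ldots,O_n$. If information is measured relative to a reference object $Y$, their main theorem states that
$$
I(Y:an(O_1\cup\cdots\cup O_n))\;\geq\;\sum_{i=1}^n\frac{1}{d_i}\,I(Y:an(O_i))\,,
$$
where $an$ denotes the set of ancestors and $d_i$ is the largest number of observations that descend from a single ancestor of $O_i$.

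The proof in \cite{SA} has two layers. The first establishes that two ancestral sets are independent given their intersection. It passes through the semi-graphoid axioms and the theorem of Verma and Pearl\,\cite{VP} on $d$-separation. The second is an induction in which a set of common ancestors is deleted and the information measure is conditioned on it. One then has to check that the result is again a model, compare the new numbers $d_i$ with the old ones, and treat separately the ancestral sets that contain the deleted nodes and those that avoid them.

We show that both layers can be replaced by one elementary observation.\\

\noindent{\bf Sharing principle (informal version).} {\em The information about $Y$ can be divided into non-negative shares, one for each node, so that no ancestral set has more information than the sum of its shares.}\\

\noindent The theorem then only says that no share is spent more than once. This way of counting comes from the proof of Shearer's lemma by Llewellyn and Radhakrishnan\,\cite{rad} and its extension by Madiman and Tetali\,\cite{MT}. Steudel and Ay use it themselves for mutually independent elements. Our contribution is to show that it works on an arbitrary DAG.

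Section \ref{secMut} recalls the axioms, and Section \ref{secAn} contains the entire proof, which uses no outside result. In Section \ref{secApp} we recover the extended common cause principle, and in Section \ref{secDisc} we relate the argument to earlier work. References to statements and proofs of \cite{SA} are to the arXiv version of 2010.

\section{Mutual information and DAG-models}\label{secMut}

We work in the setting of \cite[Definitions 1 and 4]{SA}. A comma inside $I$ denotes a union, an empty third argument is dropped, and an element is identified with the set containing only that element.

\begin{Def}[measure of mutual information]$ $\label{defMut}\\
A \emph{measure of mutual information} on a finite set $\mathcal{X}$ assigns real numbers $I(A:B\,|C)$ to triples of subsets in such a way that, for pairwise disjoint $A,B,C,D\subseteq\mathcal{X}$,
\begin{align*}
I(A:\emptyset)&=0 &&\text{(normalization)}\\
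I(A:B\,|C)&\geq 0 &&\text{(non-negativity)}\\
I(A:B\,|C)&=I(B:A\,|C) &&\text{(symmetry)}\\
I(A:B,C\,|D)&=I(A:B\,|C,D)+I(A:C\,|D) &&\text{(chain rule).}
\end{align*}
\end{Def}

\noindent For $D=\emptyset$ the chain rule reads
\begin{equation}\label{eqChain}
I(A:B\,|C)=I(A:B,C)-I(A:C)\,.
\end{equation}
The left hand side is non-negative, so $I(A:\cdot\,)$ is \emph{monotone} under inclusion.

Let $G$ be a DAG on $\mathcal{X}$. We write $pa_v$ for the set of parents of a node $v$, and $nd_v$ for the set of nodes other than $v$ that no directed path from $v$ reaches. Thus $pa_v\subseteq nd_v$. The \emph{local Markov condition} requires $I(v:nd_v\setminus pa_v\,|\,pa_v)=0$ for every $v$, which by (\ref{eqChain}) is the same as
\begin{equation}\label{eqMarkov}
I(v:pa_v)=I(v:nd_v)\,.
\end{equation}
A set of nodes is \emph{ancestral} if it contains the parents of each of its members. The set $an(S)$ of \emph{ancestors} of $S$ is the smallest ancestral set containing $S$.

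\begin{Def}[DAG-model]$ $\\
Let the values $I(Y:O_S)$, $S\subseteq[n]=\{1,\ldots,n\}$, be observed for elements $O_1,\ldots,O_n$ and a reference object $Y$. A \emph{DAG-model} of this observation is a DAG $G$ with a measure of mutual information on its node set $\mathcal{X}$, again denoted by $I$, such that $Y$ is a node without children, each $O_i$ is a set of nodes other than $Y$, the local Markov condition holds, and the observed values are reproduced with $O_S=\bigcup_{i\in S}O_i$.
\end{Def}

\section{Information about ancestral sets}\label{secAn}

Fix a DAG-model and put $A_i=an(O_i)$ and $U=an(O_{[n]})=A_1\cup\cdots\cup A_n$. Since $Y$ has no children, $Y\notin U$. Order $U$ topologically, that is, with parents before their children, and let $P_v$ be the set of nodes of $U$ that come before $v$. The \emph{share} of $v\in U$ is
$$
w_v:=I(Y:v\,|P_v)\;\geq\;0\,.
$$

\begin{Lem}[sharing principle]$ $\label{lemShare}\\
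Every ancestral set $A\subseteq U$ satisfies $I(Y:A)\leq\sum_{v\in A}w_v$, and equality holds for $A=U$.
\end{Lem}

\noindent Proof: Adding the nodes of $A$ one at a time, we get from normalization and (\ref{eqChain})
\begin{equation}\label{eqTel}
I(Y:A)=\sum_{v\in A}I(Y:v\,|A\cap P_v)\,.
\end{equation}
For $A=U$ this is the claimed equality. If $A$ is ancestral and $v\in A$, then
$$
pa_v\;\subseteq\;A\cap P_v\;\subseteq\;P_v\;\subseteq\;nd_v\,.
$$
By (\ref{eqMarkov}) the monotone function $I(v:\cdot\,)$ takes the same value at both ends of this chain, so $I(v:A\cap P_v)=I(v:P_v)$. Hence, by symmetry, (\ref{eqChain}) and monotonicity,
\begin{equation}\label{eqKey}
I(Y:v\,|A\cap P_v)=I(v:Y,A\cap P_v)-I(v:A\cap P_v)\leq I(v:Y,P_v)-I(v:P_v)=w_v\,.
\end{equation}
Inserting this into (\ref{eqTel}) proves the lemma. $\Box$\\

\noindent Let $m(v)$ be the number of indices $j$ with $v\in A_j$, and put
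$$
d_i:=\max_{v\in A_i}m(v)\,.
$$
This is the parameter of \cite{SA}: the largest $d$ for which $A_i$ and $d-1$ of the sets $A_j$, $j\neq i$, have a common element. If $O_i$ is empty, its terms below vanish and we set $d_i=1$.

\begin{Thm}[decomposition of ancestral information, {\cite[Theorem 7]{SA}}]$ $\label{thmAn}\\
In every DAG-model of an observation of $O_1,\ldots,O_n$,
\begin{equation}\label{eqMain}
I(Y:an(O_{[n]}))\;\geq\;\sum_{i=1}^n\frac{1}{d_i}I(Y:an(O_i))\;\geq\;\sum_{i=1}^n\frac{1}{d_i}I(Y:O_i)\,.
\end{equation}
If in addition $I\big(Y:\mathcal{X}\setminus(O_{[n]}\cup\{Y\})\,|\,O_{[n]}\big)=0$, then
\begin{equation}\label{eqObs}
I(Y:O_{[n]})\;\geq\;\sum_{i=1}^n\frac{1}{d_i}I(Y:O_i)\,.
\end{equation}
\end{Thm}

\noindent Proof: Each of the $m(v)$ indices $i$ with $v\in A_i$ has $d_i\geq m(v)$, so $\sum_{i:\,v\in A_i}1/d_i\leq1$. By Lemma \ref{lemShare},
$$
\sum_{i=1}^n\frac{1}{d_i}I(Y:A_i)\;\leq\;\sum_{v\in U}w_v\sum_{i:\,v\in A_i}\frac{1}{d_i}\;\leq\;\sum_{v\in U}w_v\;=\;I(Y:U)\,.
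$$
This is the first inequality in (\ref{eqMain}), and the second is monotonicity. Under the additional assumption, monotonicity and (\ref{eqChain}) give $I(Y:U)\leq I(Y:\mathcal{X}\setminus\{Y\})=I(Y:O_{[n]})$, and (\ref{eqObs}) follows. $\Box$\\

\noindent\textbf{Example (parity):} As in \cite[Figure 4]{SA}, let $Z_{12},Z_{13},Z_{23}$ be independent uniform signs, and let $X_1=Z_{12}Z_{13}$, $X_2=Z_{12}Z_{23}$ and $X_3=Z_{13}Z_{23}$ be observed. Then $Y=(X_1,X_2,X_3)$ determines the three signs up to a simultaneous flip. If $Z_{12},Z_{13},Z_{23}$ come first, in this order, their shares are $0$, $1$ and $1$ bits, and the $X_i$ have share $0$. Each of the sets $an(X_i)$ has one bit of information about $Y$, while their shares add up to $1$, $1$ and $2$ bits.

\section{Implications for common ancestors}\label{secApp}

Theorem \ref{thmAn} shows that large redundancy forces some $d_i$ to be large. The extended common cause principle also says how much information the resulting common ancestors must hold. In \cite{SA} this takes a further deletion of nodes and a further conditioning. Here it is enough to put the common ancestors first in the order.

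\begin{Cor}[information held by common ancestors, {\cite[Corollary 8]{SA}}]$ $\label{corAn}\\
Let $c_1,\ldots,c_n\in\{1,\ldots,n-1\}$. In a DAG-model, let $C$ be the set of nodes that are, for some $i$, ancestors of $O_i$ and of at least $c_i$ further observations. Then
\begin{equation}\label{eqCor}
\Big(\sum_{i=1}^n\frac{1}{c_i}-1\Big)\,I(Y:C)\;\geq\;\sum_{i=1}^n\frac{1}{c_i}I(Y:O_i)-I(Y:an(O_{[n]}))\,.
\end{equation}
The factor on the left is positive. In particular, if the right hand side is positive, then $I(Y:C)>0$ and $C$ is not empty.
\end{Cor}

\noindent Appendix \ref{apCor} gives the calculation. For random variables we obtain the following.

\begin{Cor}[entropy of common ancestors, {\cite[Theorem 10]{SA}}]$ $\\
Let $X_1,\ldots,X_n$ be variables of finite entropy in a discrete Bayesian net, and let $c\in\{1,\ldots,n-1\}$. The set $C$ of nodes that are ancestors of more than $c$ of the $X_i$ satisfies
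$$
H(C)\;\geq\;\frac{c}{n-c}\Big(\frac{1}{c}\sum_{i=1}^nH(X_i)-H(X_1,\ldots,X_n)\Big)\,.
$$
\end{Cor}

\noindent Proof: Adjoin $Y=(X_1,\ldots,X_n)$ as a child of all the $X_i$, which gives a Bayesian net again. Then $I(Y:X_i)=H(X_i)$, $I(Y:U)=H(X_1,\ldots,X_n)$ and $I(Y:C)\leq H(C)$. Now apply (\ref{eqCor}) with all $c_i=c$.\footnote{If some hidden variables have infinite entropy, $I$ need not be real-valued. Appendix \ref{apVar} shows that this does no harm.} $\Box$\\

\noindent We add two remarks on the scope of the argument.\\
$\mathbf{(a)}$ The coefficients $1/d_i$ can be replaced by any $\lambda_i\geq0$ with $\sum_{i:\,v\in A_i}\lambda_i\leq1$ for all $v\in U$, since nothing else about them was used.\\
$\mathbf{(b)}$ Theorem \ref{thmAn}, like its original, concerns measures that satisfy the axioms exactly. For algorithmic mutual information, the axioms and the Markov condition hold only up to additive errors, and in our proof these accumulate over the nodes of $U$. We make no claim about an error term that is independent of the graph, as in the application to strings in \cite[Section 4.2]{SA}.

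\section{Discussion}\label{secDisc}

We derived the decomposition of ancestral information from a telescoping sum, the comparison (\ref{eqKey}) and an exchange of summations. The graph and the information measure stay fixed throughout. The Markov condition enters once, in its local form, so neither $d$-separation nor the conditional independence of ancestral sets is needed.

Each ingredient has a history. Expanding all terms along one order and comparing them summand by summand is the method of Llewellyn and Radhakrishnan\,\cite{rad} for Shearer's lemma\,\cite{CGFS}. Madiman and Tetali\,\cite{MT} carried it over to submodular functions, and the coefficients $1/d_i$ are what they call the degree packing. In the language of cooperative games the shares form a marginal vector, and Lemma \ref{lemShare} is an analogue, for ancestral sets, of Shapley's result that the marginal vectors of a convex game lie in its core\,\cite{shapley}. These results assume sub- or supermodularity on all subsets. The function $S\mapsto I(Y:S)$ has neither property in general.

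Closest to our proof are two passages of \cite{SA} itself. Proposition 6 there is proved by the counting of \cite{MT} when the nodes are mutually independent. Lemma 3 there compares $I(Y:v\,|P_v)$ with $I(Y:v\,|pa_v)$ along a topological order. It uses the fact that conditioning on an independent set cannot decrease information, of which (\ref{eqKey}) is also an instance. What we add is to make the comparison with $A\cap P_v$ in place of $pa_v$. The smaller terms then sum to exactly $I(Y:A)$, and one family of shares serves all ancestral sets at once.

Later work has sharpened the inference of common ancestors for Shannon entropy. Fritz\,\cite{fritz} improved the inequality for three variables. Chaves et al.\,\cite{chaves} proved inequalities involving only pairwise marginals for models with independent latent parents, and Moritz et al.\,\cite{moritz} obtained tight bounds on the redundancy for a fixed graph. These results have different hypotheses and conclusions, and we know of no earlier proof of Theorem \ref{thmAn} in its general form other than that of Steudel and Ay.

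\appendix

\section{Proof of Corollary \ref{corAn}}\label{apCor}

Put $s=\sum_i1/c_i$, so that $s\geq n/(n-1)>1$. A parent of $v$ lies in every $A_j$ that contains $v$. Hence $C$ is ancestral, and we can choose the topological order of $U$ to begin with the nodes of $C$. Then $P_v\subseteq C$ for $v\in C$, and (\ref{eqTel}) gives $\sum_{v\in C}w_v=I(Y:C)$.

The sum $\sum_{i:\,v\in A_i}1/c_i$ is at most $s$ for every $v$. For $v\in U\setminus C$ it is at most $1$, because each of its $m(v)$ indices then has $c_i\geq m(v)$. By monotonicity and Lemma \ref{lemShare},
$$
\sum_{i=1}^n\frac{1}{c_i}I(Y:O_i)\;\leq\;\sum_{v\in U}w_v\sum_{i:\,v\in A_i}\frac{1}{c_i}\;\leq\;s\sum_{v\in C}w_v+\sum_{v\in U\setminus C}w_v\;=\;(s-1)\,I(Y:C)+I(Y:U)\,.\quad\Box
$$

\section{Hidden variables of infinite entropy}\label{apVar}

This appendix is not needed for measures as in Definition \ref{defMut}. For random variables with $H(Y)<\infty$, all terms $I(Y:\cdot\,|\,\cdot)$ are finite, so only the differences in (\ref{eqKey}) can be undefined. They can be avoided. Write $Q=A\cap P_v$ and $R=P_v\setminus A$. The local Markov condition and the chain rule give
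$$
0=I(v:nd_v\setminus pa_v\,|\,pa_v)=I(v:Q\setminus pa_v\,|\,pa_v)+I(v:R\,|Q)+I(v:nd_v\setminus P_v\,|P_v)\,,
$$
so $I(v:R\,|Q)=0$. Therefore
$$
I(v:Y\,|Q)\;\leq\;I(v:Y,R\,|Q)\;=\;I(v:Y\,|P_v)+I(v:R\,|Q)\;=\;w_v\,,
$$
which is the conclusion of (\ref{eqKey}).

\end{document}
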